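# Friedlander Inequalities for Differential Forms of Every Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the positive eigenvalues $\alpha_j$ of the operator $\mathrm d^*\mathrm d$ on $p$-forms with the eigenvalues $\lambda_k$ of the scalar Dirichlet Laplacian. On every bounded open subset of $(n+1)$-dimensional Euclidean or hyperbolic space of curvature $-\kappa^2\le0$, we prove that
$$\alpha_{\binom np k}\le\lambda_k-p(n-p)\kappa^2,\qquad k\ge1,\quad 0\le p\le n.$$
The boundary conditions may be absolute, relative or mixed. No boundary regularity is needed, and no Betti number enters the count. For $p=0$ this is the non-strict inequality of Friedlander and Mazzeo between Neumann and Dirichlet eigenvalues. For $n=2$ and $p=1$ it bounds the resonant frequencies of an electromagnetic cavity. The proof couples Dirichlet eigenfunctions to the kernel of $\mathrm d$ multiplied by a plane wave, and counts dimensions by a Fredholm index. It also applies to flat cylinders and hyperbolic cusps, where equality occurs for every $n$, $p$ and $k$.

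## 1. Introduction

Let $F$ be either $\mathbb R^n$ or a flat torus $\mathbb R^n/\Lambda$, with $n\ge1$. For $\kappa\ge0$, equip $M=\mathbb R\times F$ with the metric
$$g=\mathrm dr^2+e^{2\kappa r}|\mathrm dx|^2 .$$
If $F=\mathbb R^n$, then $M$ is Euclidean space for $\kappa=0$ and hyperbolic space of curvature $-\kappa^2$ for $\kappa>0$. Let $\Omega\subset M$ be a non-empty bounded open set. We write
$$0<\lambda_1\le\lambda_2\le\cdots$$
for the eigenvalues of its Dirichlet Laplacian and $\phi_1,\phi_2,\ldots\in H^1_0(\Omega)$ for corresponding orthonormal eigenfunctions.

Fix a degree $0\le p\le n$. The space $H\Lambda^p(\Omega)$ consists of the complex $p$-forms $\omega\in L^2$ with $\mathrm d\omega\in L^2$, and it carries the graph norm [1]. Boundary conditions are imposed by choosing a subspace. We call $V\subset H\Lambda^p(\Omega)$ *admissible* if it is closed, contains the smooth compactly supported $p$-forms, and is invariant under multiplication by $f(r)$ for every $f\in C^\infty(\mathbb R)$.

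*Remark 1.* The whole space $H\Lambda^p(\Omega)$ is admissible and gives absolute boundary conditions. More generally, for any closed set $\Gamma\subset\partial\Omega$, the closure of the forms in $H\Lambda^p(\Omega)$ that vanish near $\Gamma$ is admissible. This gives relative conditions if $\Gamma=\partial\Omega$ and mixed conditions otherwise.

Let $Z:=\{z\in V:\mathrm dz=0\}$, and let $Z^\perp$ be its orthogonal complement in $L^2$. We study the following problem.

> **Eigenvalue Problem.** Find $\alpha>0$ and $0\ne\omega\in V\cap Z^\perp$ such that
> $$(\mathrm d\omega,\mathrm d\varphi)=\alpha\,(\omega,\varphi)\qquad\text{for all }\varphi\in V.\tag{1}$$

Its min-max values are
$$\alpha_j:=\inf_{\substack{S\subset V\cap Z^\perp\\ \dim S=j}}\ \sup_{0\ne\omega\in S}\frac{\|\mathrm d\omega\|^2}{\|\omega\|^2},\qquad j\ge1.\tag{2}$$
When $V\cap Z^\perp$ embeds compactly into $L^2$, they are exactly the eigenvalues of (1), repeated according to multiplicity. This holds on Lipschitz domains with absolute or relative conditions [13]; see [2] for mixed conditions in three dimensions. All closed forms, including harmonic fields, have been removed in (2). We use (2) as the definition of $\alpha_j$ on arbitrary open sets.

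For $p=0$ and $V=H^1(\Omega)$ on a connected domain, $\alpha_k$ is the Neumann eigenvalue $\mu_{k+1}$. Friedlander [5] proved the inequality $\mu_{k+1}\le\lambda_k$ in Euclidean space, settling a conjecture of Payne. Mazzeo [10] extended it to hyperbolic space. Filonov [3] obtained the strict Euclidean inequality by adjoining one plane wave to the first $k$ Dirichlet eigenfunctions. Larger index shifts are known under additional hypotheses [4, 9, 12, 15].

The Weyl coefficient of (1) is
$$m:=\binom np$$
times that of the scalar Laplacian, $m$ being the number of transverse polarizations. In Euclidean space, the natural extension of Friedlander's inequality is therefore $\alpha_{mk}\le\lambda_k$.

The closest earlier result is due to Rohleder [14]. For a perfectly conducting Lipschitz cavity in $\mathbb R^3$, he showed that the $(2k+1)$-th eigenvalue of $\operatorname{curl}\operatorname{curl}$ on divergence-free fields is at most $\lambda_k$. His enumeration includes the zero eigenvalues, whose number is the second Betti number $b_2$. Fries, Goffeng and Miranda [6] have placed arguments of this kind in the setting of the de Rham complex.

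That approach tests the full Hodge Laplacian with forms whose components are Dirichlet eigenfunctions. It bounds from below the *sum* of the counting functions of (1) in two consecutive degrees and a Betti number. To isolate one degree, one needs an upper bound in the neighbouring degree. Such a bound is available when the neighbouring problem is the scalar Dirichlet problem itself. The count does not give the desired inequality in intermediate degrees or under mixed boundary conditions. In hyperbolic space there is a further obstacle, since the Hodge Laplacian no longer acts componentwise.

### 1.1. Our contributions

We prove the extension in every degree and dimension, for every admissible boundary condition, and with an explicit curvature term (Theorem 4.3). To our knowledge, it was not known in intermediate degrees in Euclidean space, nor for $1\le p\le n-1$ in hyperbolic space. For cavities in $\mathbb R^3$, it covers mixed boundary conditions and removes the dependence on topology.

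The argument combines three ideas:

▷ Filonov's use of a plane wave as an additional trial function [3];

▷ the light-cone gauge of electrodynamics [8], in which the Maxwell action reduces to scalar actions for the transverse components together with a complete square;

▷ the stability of the index of semi-Fredholm operators [7].

Filonov's plane wave is an exponential multiplied by a constant, that is, by a closed $0$-form. We multiply *all* closed $p$-forms by an exponential. For $p\ge1$ the resulting space is infinite-dimensional, and its coupling with the Dirichlet trial forms does not vanish. The coupling term is, however, exactly the one needed to complete a square of favourable sign; see (11).

## 2. Preliminaries

Inner products $(\cdot,\cdot)$ and norms $\|\cdot\|$ are those of $L^2(\Omega)$ for the metric $g$. Inner products are linear in the first argument. For $\lambda\ge0$ we set
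$$\mathfrak Q_\lambda(\omega,\varphi):=(\mathrm d\omega,\mathrm d\varphi)-\lambda(\omega,\varphi),\qquad \mathfrak Q_\lambda(\omega):=\mathfrak Q_\lambda(\omega,\omega).$$

### 2.1. Spectral subspaces

The form $\|\mathrm d\omega\|^2$ on $V$ is closed and densely defined. It determines a non-negative self-adjoint operator $\mathsf A$ with kernel $Z$. For $\mu>0$, let $\mathsf P_\mu$ be the spectral projection of $\mathsf A$ for the interval $[0,\mu)$. By the min-max principle,
$$\operatorname{ran}\mathsf P_\mu=Z\oplus E_\mu,\qquad E_\mu\subset Z^\perp,\qquad \dim E_\mu=\#\{j:\alpha_j<\mu\},\tag{3}$$
where the dimension may be infinite.

**Lemma 2.1.** *Let $0\le\lambda<\mu$. If $\omega\in V$ and $\mathfrak Q_\lambda(\omega)\le0$, then*
$$\|\mathsf P_\mu\omega\|^2\ge(1-\lambda/\mu)\,\|\omega\|^2 .$$

*Proof.* The spectral theorem gives $\mu\|(\mathrm{Id}-\mathsf P_\mu)\omega\|^2\le\|\mathrm d\omega\|^2\le\lambda\|\omega\|^2$. ∎

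### 2.2. Horizontal forms

A form is *horizontal* if it contains no factor $\mathrm dr$. A horizontal $p$-form $u=\sum_{|I|=p}u_I\,\mathrm dx^I$ has $m$ components, indexed by increasing multi-indices. Put
$$a:=\kappa\Big(\frac n2-p\Big),\qquad a_0:=\frac{\kappa n}2,\qquad \sigma:=p(n-p)\kappa^2=a_0^2-a^2 .$$
The volume element is $e^{2a_0r}\,\mathrm dr\,\mathrm dx$, and $|\mathrm dx^I|_g=e^{-p\kappa r}$. Hence
$$\|u\|^2=\sum_I\int_\Omega|u_I|^2e^{2ar}\,\mathrm dr\,\mathrm dx.\tag{4}$$
In degrees $p+1$ and $p-1$, the corresponding weights are $e^{2(a-\kappa)r}$ and $e^{2(a+\kappa)r}$.

Every $p$-form splits orthogonally as $\eta=h+\mathrm dr\wedge b$, with $h$ and $b$ horizontal. If $\mathrm d_x$ denotes the exterior derivative in the $x$ variables and $\partial_r$ acts on coefficients, then
$$\mathrm d\eta=\mathrm d_xh+\mathrm dr\wedge(\partial_rh-\mathrm d_xb).\tag{5}$$
The formal adjoint of $\mathrm d_x$ is $\delta_x=e^{-2\kappa r}\delta_F$, where $\delta_F$ is the flat codifferential on $F$. For $p=0$, the terms $b$ and $\delta_xu$ are understood to be zero.

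**Lemma 2.2.** *Let $v_I\in H^1_0(\Omega)$ for $|I|=p$, and put*
$$u=e^{p\kappa r}\sum_Iv_I\,\mathrm dx^I.\tag{6}$$
*Then $u$ belongs to every admissible space, and*
$$\|u\|^2=\sum_I\|v_I\|^2,\qquad \|\mathrm du\|^2+\|\delta_xu\|^2=\sum_I\big(\|\mathrm dv_I\|^2-\sigma\|v_I\|^2\big).\tag{7}$$

*Proof.* Since $\Omega$ is bounded, convergence of the $v_I$ in $H^1$ implies convergence of $u$, $\mathrm du$ and $\delta_xu$ in $L^2$. We may therefore assume that $v_I\in C_c^\infty(\Omega)$. The first identity follows from (4), because $a+p\kappa=a_0$.

On each flat slice $\{r\}\times F$, the operator $\mathrm d_x\delta_F+\delta_F\mathrm d_x$ acts as $-\Delta_x$ on the coefficients. Integration over the slices gives
$$\|\mathrm d_xu\|^2+\|\delta_xu\|^2=\sum_I\int e^{-2\kappa r}|\nabla_xv_I|^2e^{2a_0r}\,\mathrm dr\,\mathrm dx .$$
Integration by parts in $r$ gives
$$\|\partial_ru\|^2=\sum_I\int|\partial_rv_I+p\kappa v_I|^2e^{2a_0r}\,\mathrm dr\,\mathrm dx
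=\sum_I\Big(\|\partial_rv_I\|^2+(p^2\kappa^2-2a_0p\kappa)\|v_I\|^2\Big).$$
The last coefficient equals $-\sigma$. By (5), $\|\mathrm du\|^2=\|\mathrm d_xu\|^2+\|\partial_ru\|^2$. Adding the two displayed identities proves the claim. ∎

A similar integration by parts yields, for $v\in H^1_0(\Omega)$,
$$\|\partial_rv\|^2=\|\partial_rv+a_0v\|^2+a_0^2\|v\|^2.$$
This gives McKean's bound $\lambda_1\ge a_0^2$ [11]. In particular,
$$\lambda_k-\sigma\ge a^2\qquad\text{for all }k\ge1.\tag{8}$$

## 3. Trial spaces

Fix $k\ge1$ and set $\lambda:=\lambda_k-\sigma$. In view of (8), we can define
$$\gamma:=-a+i\sqrt{\lambda-a^2}.$$
We will use two properties of this number:
$$|\gamma|^2=\lambda,\qquad \overline\gamma+2a=-\gamma.\tag{9}$$

The trial space has two parts. The first is the *Dirichlet part*
$$U_k:=\Big\{e^{p\kappa r}\sum_Iv_I\,\mathrm dx^I:\ v_I\in\operatorname{span}(\phi_1,\ldots,\phi_k)\Big\},$$
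which has dimension $mk$. The second is the *modulated kernel*
$$Z_\gamma:=e^{\gamma r}Z.$$
Both lie in $V$, and every $\eta\in Z_\gamma$ satisfies
$$\mathrm d\eta=\gamma\,\mathrm dr\wedge\eta.\tag{10}$$

**Lemma 3.1.** *We have $U_k\cap Z_\gamma=\{0\}$.*

*Proof.* Let $u$ belong to both spaces. Since $u$ is horizontal, (5) and (10) give $\partial_ru_I=\gamma u_I$ in $\Omega$. Each $u_I$ belongs to $H^1_0(\Omega)$, so its extension by zero satisfies the same equation on $M$. Thus $e^{-\gamma r}u_I$ is independent of $r$. It has compact support and therefore vanishes. ∎

*Remark 2.* For $p=0$, $\kappa=0$ and Neumann conditions on a connected domain, $U_k\oplus Z_\gamma$ is Filonov's trial space. For $p=1$ and $\kappa=0$, a modulated gradient has the form
$$e^{\gamma r}\mathrm d(e^{-\gamma r}\psi)=\mathrm d\psi-i\sqrt\lambda\,\psi\,\mathrm dr .$$
Up to a constant factor, this is the electric field of a time-harmonic potential pointing in a fixed null direction of space-time. This is the link with the light-cone gauge.

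## 4. Comparison of the eigenvalues

### 4.1. Main result

Two propositions lead to the theorem. They are proved in Sections 4.2 and 4.3. The first evaluates $\mathfrak Q_\lambda$ on the trial space.

**Proposition 4.1.** *Let $\gamma$ satisfy (9). If $u$ is given by (6) and $\eta=h+\mathrm dr\wedge b\in Z_\gamma$, then*
$$\mathfrak Q_\lambda(u+\eta)=\sum_I\Big(\|\mathrm dv_I\|^2-(\lambda+\sigma)\|v_I\|^2\Big)-\|\delta_xu+\gamma b\|^2.\tag{11}$$

The trial space cannot be inserted directly into (2), because it is not contained in $Z^\perp$. The second proposition shows that $Z_\gamma$ can nevertheless take the place of $Z$ when dimensions are counted.

**Proposition 4.2.** *Let $\gamma\in\mathbb C$ and $\lambda\ge|\gamma|^2$. Suppose that $U\subset V$ has finite dimension $N\ge1$, that $U\cap Z_\gamma=\{0\}$, and that $\mathfrak Q_\lambda\le0$ on $U\oplus Z_\gamma$. Then $\alpha_N\le\lambda$.*

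**Theorem 4.3.** *Let $\Omega\subset M$ be a non-empty bounded open set, let $0\le p\le n$, and let $V\subset H\Lambda^p(\Omega)$ be admissible. Then*
$$\alpha_{\binom np k}\le\lambda_k-p(n-p)\kappa^2\qquad\text{for every }k\ge1.\tag{12}$$

*Proof.* Take $\lambda$ and $\gamma$ as in Section 3. Then $\lambda+\sigma=\lambda_k$, so every summand in (11) is non-positive for $u\in U_k$. Hence $\mathfrak Q_\lambda\le0$ on $U_k+Z_\gamma$. The sum is direct by Lemma 3.1. Apply Proposition 4.2 with $U=U_k$ and $N=mk$. ∎

For $n=2$ and $p=1$, problem (1) is the Maxwell eigenvalue problem. In the notation of Remark 1, $\Gamma$ is a perfect electric conductor and the rest of the boundary is a perfect magnetic conductor.

**Corollary 4.4.** *For every bounded cavity and every choice of $\Gamma$, the Maxwell min-max values satisfy*
$$\alpha_{2k}\le\lambda_k\quad\text{in }\mathbb R^3,\qquad\qquad \alpha_{2k}\le\lambda_k-1\quad\text{in }\mathbb H^3,$$
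*where $\mathbb H^3$ has curvature $-1$. In either space, $\alpha_2\le\pi^2/R^2$ if the cavity contains a ball of radius $R$.*

*Proof.* The first two bounds are instances of (12). The first Dirichlet eigenvalue of a three-dimensional ball of radius $R$ is $\kappa^2+\pi^2/R^2$. The last bound follows from domain monotonicity of $\lambda_1$. ∎

*Remark 3.* For a perfectly conducting Lipschitz cavity in $\mathbb R^3$, the bound in [14] provides $2k+1-b_2$ positive eigenvalues not exceeding $\lambda_k$. Corollary 4.4 provides $2k$. It is thus stronger if $b_2\ge2$, equivalent if $b_2=1$, and weaker by one if $b_2=0$.

### 4.2. Completing the square

*Proof of Proposition 4.1.* Both sides of (11) depend continuously on $v_I\in H^1_0(\Omega)$. We assume that the $v_I$ are smooth and compactly supported. All derivatives of $\eta$ can then be taken in the sense of distributions, and no boundary term appears.

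By Lemma 2.2,
$$\mathfrak Q_\lambda(u)=\sum_I\Big(\|\mathrm dv_I\|^2-(\lambda+\sigma)\|v_I\|^2\Big)-\|\delta_xu\|^2.\tag{13}$$

Equation (10) reads $\mathrm d\eta=\gamma\,\mathrm dr\wedge h$. Since $|\gamma|^2=\lambda$, we obtain
$$\mathfrak Q_\lambda(\eta)=|\gamma|^2\|h\|^2-\lambda\big(\|h\|^2+\|b\|^2\big)=-\|\gamma b\|^2.\tag{14}$$

It remains to compute the coupling term. As $u$ is horizontal,
$$\mathfrak Q_\lambda(u,\eta)=\overline\gamma\,(\partial_ru,h)-\lambda(u,h).\tag{15}$$
Comparison of the $\mathrm dr$ components in (5) and (10) gives
$$\partial_rh=\gamma h+\mathrm d_xb .$$
By (4), the formal adjoint of $\partial_r$ on horizontal $p$-forms is $-\partial_r-2a$. Consequently,
$$(\partial_ru,h)=-(\overline\gamma+2a)(u,h)-(\delta_xu,b)=\gamma(u,h)-(\delta_xu,b),$$
where the second equality uses (9). When this is inserted into (15), the terms containing $(u,h)$ cancel, and we are left with
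$$\mathfrak Q_\lambda(u,\eta)=-(\delta_xu,\gamma b).\tag{16}$$
Adding (13), (14) and twice the real part of (16) yields (11). ∎

### 4.3. Counting by the index

We use the following standard result [7, Thm. IV.5.17]. Along a norm-continuous path of semi-Fredholm operators between two fixed Banach spaces, the index is constant. In particular, if every operator on the path is bounded below, then the codimension of the range is constant.

*Proof of Proposition 4.2.* Fix $\mu>\lambda$. We show that $\dim E_\mu\ge N$, and for this we may assume that $E_\mu$ has finite dimension. Equip $Z$ and $Z\oplus E_\mu$ with the $L^2$ norm, in which both are complete. Define
$$\mathsf T_s:Z\to Z\oplus E_\mu,\qquad \mathsf T_sz:=\mathsf P_\mu\big(e^{s\gamma r}z\big),\qquad 0\le s\le1 .$$
The coordinate $r$ is bounded on $\Omega$. Hence this path is norm-continuous, and multiplication by $e^{s\gamma r}$ is an isomorphism of $L^2$.

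For $z\in Z$, the form $e^{s\gamma r}z$ belongs to $V$ and satisfies
$$\|\mathrm d(e^{s\gamma r}z)\|^2=s^2|\gamma|^2\,\|\mathrm dr\wedge e^{s\gamma r}z\|^2\le\lambda\,\|e^{s\gamma r}z\|^2 .$$
By Lemma 2.1, each $\mathsf T_s$ is bounded below. The operator $\mathsf T_0$ is the inclusion of $Z$ into $Z\oplus E_\mu$. It follows that
$$\operatorname{codim}\mathsf P_\mu Z_\gamma=\operatorname{codim}\operatorname{ran}\mathsf T_1=\operatorname{codim}\operatorname{ran}\mathsf T_0=\dim E_\mu,\tag{17}$$
with all codimensions taken in $Z\oplus E_\mu$.

Lemma 2.1 also shows that $\mathsf P_\mu$ is injective on $U\oplus Z_\gamma$. Thus $\mathsf P_\mu U$ is an $N$-dimensional subspace of $Z\oplus E_\mu$ that meets $\mathsf P_\mu Z_\gamma$ only in zero. Equation (17) gives $N\le\dim E_\mu$, and (3) gives $\alpha_N<\mu$. Letting $\mu\downarrow\lambda$ completes the proof. ∎

## 5. Cases of equality

We first show that neither the index nor the curvature term in (12) can be improved in the generality of Theorem 4.3.

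**Proposition 5.1.** *Fix $n$, $p$, $\kappa$, $k$ and $L>0$. Let $F=\mathbb R^n/(\varepsilon\mathbb Z)^n$, $\Omega=(0,L)\times F$ and $V=H\Lambda^p(\Omega)$. For all sufficiently small $\varepsilon>0$,*
$$\alpha_{mk}=\lambda_k-\sigma<\alpha_{mk+1}.$$

*Proof.* Both eigenvalue problems decompose orthogonally into Fourier modes $e^{i\xi\cdot x}$, with $\xi\in(2\pi/\varepsilon)\mathbb Z^n$.

Let $\omega\in V$ belong to a mode $\xi\ne0$. Regard $\xi$ as the vector field $\sum_j\xi_j\partial_{x_j}$, whose length on $\Omega$ is at most $e^{\kappa L}|\xi|$, and write $\iota_\xi$ for contraction with it. Cartan's formula gives
$$i|\xi|^2\omega=\mathrm d\,\iota_\xi\omega+\iota_\xi\,\mathrm d\omega .$$
This identity shows that the closed form $\mathrm d\,\iota_\xi\omega$ is square integrable, so it belongs to $Z$. Hence
$$\operatorname{dist}(\omega,Z)\le e^{\kappa L}|\xi|^{-1}\|\mathrm d\omega\|.$$
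On $Z^\perp$, the non-zero modes therefore have no spectrum below $e^{-2\kappa L}(2\pi/\varepsilon)^2$. The same lower bound holds for the non-zero modes of the Dirichlet Laplacian.

In the zero mode, $\omega=h(r)+\mathrm dr\wedge b(r)$ and $\mathrm d\omega=\mathrm dr\wedge h'$. Such a form is closed exactly when $h$ is constant. Problem (1) reduces to $m$ copies of
$$-f''-2af'=\alpha f,\qquad f'(0)=f'(L)=0 .$$
The positive eigenvalues are $a^2+(\pi j/L)^2$, $j\ge1$. The Dirichlet eigenvalues in the zero mode are $a_0^2+(\pi j/L)^2$, $j\ge1$.

For small $\varepsilon$, the values with $j\le k+1$ lie below all contributions of the non-zero modes. Since $a_0^2-a^2=\sigma$, the claim follows. ∎

*Remark 4.* The constant $1$ in the hyperbolic part of Corollary 4.4 is also optimal within $\mathbb H^3$. Indeed, $\alpha_2\ge0$, whereas $\lambda_1\to1$ on balls of increasing radius.

In Euclidean space, the direction of the coordinate $r$ can be chosen freely. As in [3], this freedom leads to strict inequalities.

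**Proposition 5.2.** *Let $\Omega\subset\mathbb R^{n+1}$ be a bounded Lipschitz domain, let $0\le p\le n-1$, and let $V=H\Lambda^p(\Omega)$. If $k=1$ or $\lambda_{k-1}<\lambda_k$, then $\alpha_{mk}<\lambda_k$.*

*Proof.* Put $\lambda=\lambda_k$ and $t=\sqrt\lambda$. A hat denotes the Fourier transform of the extension by zero. The function $\widehat\phi_k$ is real-analytic and not identically zero. The hyperplanes
$$H_\tau:=\{\xi\in\mathbb R^{n+1}:\xi\cdot\tau=t\},\qquad|\tau|=1,$$
cover the set $|\xi|\ge t$. We can therefore choose $\tau$ such that $\widehat\phi_k$ does not vanish identically on $H_\tau$. Take $r$ to be the coordinate in the direction $\tau$, so that $\mathrm dr=\tau$ and $\gamma=it$.

Suppose that $\alpha_{mk}=\lambda$. Let $K$ be the eigenspace of (1) for $\lambda$. The spectrum on $Z^\perp$ is discrete, so $E_\mu=E_\lambda\oplus K$ for $\mu$ slightly larger than $\lambda$. Moreover, $\dim E_\lambda<mk$. By the proof of Proposition 4.2, the space $\mathsf P_\mu(U_k\oplus Z_\gamma)$ has codimension
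$$\dim E_\mu-mk<\dim K$$
in $Z\oplus E_\mu$. Hence there is $\omega=u+\eta\in U_k\oplus Z_\gamma$ with $0\ne\mathsf P_\mu\omega\in K$. For this form,
$$0\ge\mathfrak Q_\lambda(\omega)\ge(\mu-\lambda)\|(\mathrm{Id}-\mathsf P_\mu)\omega\|^2 .$$
Thus $0\ne\omega\in K$ and $\mathfrak Q_\lambda(\omega)=0$. Identity (11) and the hypothesis on $k$ now force $u=\phi_k\,c$ for a constant horizontal $p$-form $c$.

Testing (1) with constant forms multiplied by plane waves gives
$$-i\,\iota_\xi\widehat{\mathrm d\omega}=\lambda\,\widehat\omega,$$
and in particular $\iota_\xi\widehat\omega=0$. Equation (10), applied to $\eta=\omega-u$, gives
$$\widehat{\mathrm d\omega}=it\,\tau\wedge\widehat\omega+i(\xi-t\tau)\wedge\widehat u,$$
because the coefficients of $u$ belong to $H^1_0(\Omega)$. Contracting with $\xi$, we arrive at
$$t\,(t-\xi\cdot\tau)\,\widehat\omega(\xi)=\widehat\phi_k(\xi)\ \iota_\xi\big((\xi-t\tau)\wedge c\big).\tag{18}$$

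If $c=0$, then (18) implies $\omega=0$, a contradiction. If $c\ne0$, evaluate (18) at $\xi=t\tau+\zeta$ with $\zeta\perp\tau$, and take the pointwise inner product with $c$. This gives
$$\widehat\phi_k(t\tau+\zeta)\,|\zeta\wedge c|^2=0 .$$
Since $p\le n-1$, the vectors $\zeta$ with $\zeta\wedge c=0$ form a proper subspace of $\tau^\perp$. By continuity, $\widehat\phi_k$ vanishes on $H_\tau$, contrary to the choice of $\tau$. ∎

## 6. Conclusion

Theorem 4.3 extends the Friedlander–Mazzeo inequality to each step of the de Rham complex. Every Dirichlet eigenfunction accounts for one min-max value of $\mathrm d^*\mathrm d$ per transverse polarization, whatever the topology of the domain, the regularity of its boundary or the admissible boundary condition. Proposition 5.1 shows that the count and the curvature term are exact on thin cylinders and cusps.

Two refinements are not obtained here. In Euclidean space, Proposition 5.2 gives strictness only at the first index of each Dirichlet eigenvalue, whereas Filonov's scalar result covers every index. We also do not obtain additional index shifts of the kind known for scalar eigenvalues on convex domains [9, 12]. By Proposition 5.1, any such shift must use a hypothesis that excludes flat cylinders.

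## References

1. D. N. Arnold, R. S. Falk and R. Winther, *Finite element exterior calculus: from Hodge theory to numerical stability*, Bull. Amer. Math. Soc. 47 (2010), 281–354.
2. S. Bauer, D. Pauly and M. Schomburg, *The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions*, SIAM J. Math. Anal. 48 (2016), 2912–2943.
3. N. Filonov, *On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator*, St. Petersburg Math. J. 16 (2005), 413–416.
4. N. Filonov, *Inequalities between Dirichlet and Neumann eigenvalues in large dimensions*, arXiv:2606.30120 (2026).
5. L. Friedlander, *Some inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 116 (1991), 153–160.
6. M. Fries, M. Goffeng and G. Miranda, preprint on the de Rham complex and inequalities between Dirichlet and Neumann eigenvalues (cited from memory; not used in the proofs).
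7. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
8. J. B. Kogut and D. E. Soper, *Quantum electrodynamics in the infinite-momentum frame*, Phys. Rev. D 1 (1970), 2901–2914.
9. H. A. Levine and H. F. Weinberger, *Inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 94 (1986), 193–208.
10. R. Mazzeo, *Remarks on a paper of Friedlander concerning inequalities between Neumann and Dirichlet eigenvalues*, Internat. Math. Res. Notices (1991), no. 4, 41–48.
11. H. P. McKean, *An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature*, J. Differential Geom. 4 (1970), 359–366.
12. L. E. Payne, *Inequalities for eigenvalues of membranes and plates*, J. Rational Mech. Anal. 4 (1955), 517–529.
13. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984), 151–164.
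14. J. Rohleder, *Curl curl versus Dirichlet Laplacian eigenvalues*, Bull. Lond. Math. Soc. 57 (2025).
15. J. Rohleder, *A strict Neumann–Dirichlet eigenvalue inequality on planar domains*, arXiv:2611.31134 (2026).
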